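\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\nM}{\nabla_M}
\newcommand{\nG}{\nabla_\G}
\newcommand{\DM}{\Delta_M}
\newcommand{\dG}{\operatorname{div}_\G}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}\newcommand{\bZ}{\mathbf Z}\newcommand{\bF}{\mathbf F}
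\newcommand{\bnu}{\boldsymbol\nu}\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bSig}{\boldsymbol\Sigma}\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bbH}{\mathbb H}\newcommand{\bbL}{\mathbb L}\newcommand{\bbW}{\mathbb W}
\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}
\newcommand{\ts}{_{t,\sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Well-posedness of the surface Beris--Edwards model]{Global well-posedness of the surface Beris--Edwards model on surfaces with $L^p$ curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76D03, 76A15, 35R01, 35A02, 35Q35}
\keywords{weak solution, uniqueness, liquid crystal, PDEs on manifolds, Beris--Edwards}

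\begin{abstract}
We show that the surface Beris--Edwards model of Bouck, Nochetto and Yushutin is globally well-posed in the energy space on every closed surface in $\mathbb R^3$ of class $W^{2,p}$ with $p>2$. Weak solutions exist, are unique, satisfy the energy law with equality and depend continuously on the data. The range of $p$ is optimal up to the endpoint, since existence can fail for $p<2$. We also construct global weak solutions on $W^{2,p}$ hypersurfaces of any dimension $d\ge2$, provided $p>d$. Benavides, Nochetto and Shakipov (2026) had proved existence for $d\in\{2,3\}$ on $C^{2,1}$ hypersurfaces. The uniqueness proof never differentiates the curvature. It combines a negative-norm estimate near the initial time with an $L\log L$ bound for the dissipation rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal is a fluid of rod-like molecules that tend to align with their neighbors. The Landau--de Gennes theory records this alignment in a field $\bQ$ of symmetric traceless matrices, the \emph{Q-tensor}, and the Beris--Edwards system couples the evolution of $\bQ$ with the Navier--Stokes equations. If the material is confined to a thin curved film, then the curvature acts on the molecules and, through them, on the flow.

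Surface versions of the Beris--Edwards system were proposed by Nestler and Voigt \cite{NV}, by Bouck, Nochetto and Yushutin \cite{BNY}, and by Nitschke and Voigt \cite{NiV}. We study the model of \cite{BNY}, which has an energy law and lets the molecules point out of the tangent plane. Its analysis was started by Benavides, Nochetto and Shakipov \cite{BNS}. They constructed weak solutions satisfying an energy inequality on closed hypersurfaces of class $C^{2,1}$ and dimension $d\in\{2,3\}$. We are not aware of any uniqueness or regularity result for this model, even on smooth surfaces.

In this paper we prove that the model is well-posed for all data of finite energy in the physical dimension $d=2$. We also remove the restriction on $d$ from the existence theorem. In both results the Lipschitz continuity of the curvature is replaced by an integrability condition.

\subsection{Governing equations}
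Let $\G\subset\mathbb R^{d+1}$, $d\ge2$, be a compact connected hypersurface without boundary, with outer unit normal $\bnu$ and tangential projection $\bP=\mathbf I-\bnu\otimes\bnu$. We keep the notation of \cite{BNS}. Thus $\nM$ is the tangential gradient and $\DM$ the Laplace--Beltrami operator, both acting on Cartesian components, and $\bB=\nM\bnu$ is the Weingarten map. For scalars $\nG=\nM$. For a tangential field $\bw$ we write $\nG\bw=\bP\nM\bw$ and $\dG\bw=\tr\nG\bw$, and $\bD_\G\bw$ and $\bW_\G\bw$ are the symmetric and skew-symmetric parts of $\nG\bw$. The remaining ingredients are as follows; brackets $[\cdot,\cdot]$ with no preceding symbol denote the matrix commutator.
\begin{itemize}
\item The \emph{bulk potential} is $F[\bQ]=\frac a2|\bQ|^2-\frac b3\tr\bQ^3+\frac c4|\bQ|^4$, where $a,b\in\mathbb R$ and $c>0$. Its gradient in the space of symmetric traceless matrices is
\[
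F'[\bQ]=a\bQ-b\Big(\bQ^2-\tfrac{|\bQ|^2}{d+1}\mathbf I\Big)+c|\bQ|^2\bQ .
\]
\item The \emph{molecular field} is $\bH[\bQ]=L\DM\bQ-F'[\bQ]$, and $\bSig=[\bQ,\bH]$.
\item The \emph{corotation tensor} is $\bS=\bS_\G+\bS_*$, where
\[
\bS_\G[\bQ,\bw]=[\bW_\G\bw,\bQ],\qquad \bS_*[\bQ,\bw]=[\bB\bw\otimes\bnu-\bnu\otimes\bB\bw,\bQ].
\]
\end{itemize}
Given positive constants $L,M,\rho,\mu$, the unknowns $(\bu,\bQ,\pi)$, with $\bu$ tangential, solve
\begin{equation}\label{eq:BE}
\begin{aligned}
\partial_t\bQ+(\nM\bQ)\bu&=M\bH+\bS[\bQ,\bu],\\
\rho\big(\partial_t\bu+(\nG\bu)\bu+\nG\pi\big)&=\bP\dG\big(2\mu\bD_\G\bu+\bP\bSig\bP\big)-\bH:\nM\bQ-2\bB\bSig\bnu,\\
\dG\bu&=0,
\end{aligned}
\end{equation}
with initial values $(\bu_0,\bQ_0)$. The total energy is
\[
E[\bu,\bQ]=\int_\G\frac\rho2|\bu|^2+\frac L2|\nM\bQ|^2+F[\bQ].
\]
The coupling is carried by the single bilinear expression
\[
\bG[\bQ,\bw]:=(\nM\bQ)\bw-\bS[\bQ,\bw].
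\]
Indeed, $\bSig:\bW=-\bH:[\bW,\bQ]$ for every skew-symmetric $\bW$. Hence, for tangential $\bw$,
\begin{equation}\label{eq:forces}
\bP\bSig\bP:\nG\bw+(\bH:\nM\bQ)\cdot\bw+2\bB\bSig\bnu\cdot\bw=\bH:\bG[\bQ,\bw].
\end{equation}
This is the cancellation behind the energy law in \cite{BNY,BNS}.

\subsection{Related models in flat domains}
For the corotational system in flat domains, weak solutions were constructed in \cite{PZ,ADL,GR15}, and a maximum principle for $|\bQ|$ is known \cite{GR14}. Uniqueness of weak solutions in $\mathbb R^2$ is due to De Anna \cite{DA}, and to De Anna and Zarnescu \cite{DAZ} in the presence of tumbling. Global strong solutions in two dimensions were obtained in \cite{PZ,CRWX} and, for bounded domains, in \cite{HLLX}.

The work closest to our uniqueness proof is that of Liu, Wu and Xu \cite{LWX} on the flat torus. Following Li, Titi and Xin \cite{LTX}, they estimate the difference of two solutions in $(H^1)'\times L^2$, one derivative below the energy. On a surface this requires an integration by parts in the term $\int_\G\DM\bQ:\bS_*$, which puts a derivative on $\bB$. That is not possible when $\bB$ is merely bounded or integrable.

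\subsection{Main results}
We say that $\G$ is of class $W^{2,p}$ if it is locally the graph of a $W^{2,p}$ function. Except in Proposition \ref{prop:sharp} and its proof, we assume that
\begin{equation}\label{eq:pq}
\G\text{ is of class }W^{2,p}\text{ with }d<p<\infty,\qquad\text{and we define $q$ by }\ \tfrac1p+\tfrac1q=\tfrac12 .
\end{equation}
Then $\bnu\in W^{1,p}$, $\bB\in L^p$, $W^{1,p}\subset L^\infty$, and the embedding $H^1\subset L^q$ is compact. Every $C^{1,1}$ hypersurface satisfies \eqref{eq:pq}.

The norms of $W^{m,r}$, $H^m$ and $L^2$ on $\G$ are denoted by $\|\cdot\|_{m,r}$, $\|\cdot\|_m$ and $\|\cdot\|$, and $(\cdot,\cdot)$ is the $L^2$ pairing. Bold and blackboard letters denote spaces of vector and matrix fields, whose Cartesian components lie in the corresponding scalar space. The subscripts $t$, $\sigma$, $S$ and $\#$ mean tangential, orthogonal to all gradients, symmetric and traceless, and of zero mean. We write $BC_w$ for bounded weakly continuous functions of time.

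Differentiating $\bw\cdot\bnu=0$ gives $\bB\bw=-(\nM\bw)^T\bnu$. Therefore
\begin{equation}\label{eq:Gpt}
|\bS[\bQ,\bw]|\le C|\bQ||\nM\bw|,\qquad
\|\bG[\bQ,\bw]\|\le C\|\bQ\|_1\|\bw\|_{1,p},\qquad
\|\bG[\bQ,\bw]\|_{0,1}\le C\|\bQ\|_1\|\bw\|_1 .
\end{equation}
In view of \eqref{eq:forces}, the spatial part of the momentum equation is the functional
\begin{equation}\label{eq:ell}
\ell[\bu,\bQ](\bw):=\rho((\nG\bu)\bu,\bw)+2\mu(\bD_\G\bu,\bD_\G\bw)+(\bH[\bQ],\bG[\bQ,\bw]).
\end{equation}

\begin{definition}[weak solution]\label{def:weak}
Let $T>0$, $\bu_0\in\bL^2\ts$ and $\bQ_0\in\bbH^1_S\cap\bbL^4$. A weak solution of \eqref{eq:BE} on $[0,T]$ is a pair
\[
\bu\in BC_w([0,T];\bL^2\ts)\cap L^2(0,T;\bH^1\ts),\qquad
\bQ\in BC_w([0,T];\bbH^1_S\cap\bbL^4)\cap L^2(0,T;\bbH^2_S)
\]
with $\bH[\bQ]\in L^2(0,T;\bbL^2)$ such that, for all $t\in[0,T]$,
\begin{align}
\rho(\bu(t)-\bu_0,\bw)+\int_0^t\ell[\bu,\bQ](\bw)&=0\qquad\forall\,\bw\in\bW^{1,p}\ts,\label{eq:wu}\\
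\bQ(t)-\bQ_0+\int_0^t\big(\bG[\bQ,\bu]-M\bH[\bQ]\big)&=0\qquad\text{in }\bbL^1.\label{eq:wQ}
\end{align}
\end{definition}

\begin{remark}[comparison with \cite{BNS}]
For $d\le3$ the conditions $\bQ\in\bbL^4$ and $\bH[\bQ]\in L^2(0,T;\bbL^2)$ follow from the others, because $H^1\subset L^6$. If moreover $\G$ is $C^{2,1}$, we may take $p=4$. The test space $\bH^2\ts$ of \cite{BNS} is dense in $\bW^{1,4}\ts$, since the Leray projection is bounded on $\bH^2_t$ and on $\bW^{1,4}_t$. So Definition \ref{def:weak} is the definition of \cite{BNS}, except that we do \emph{not} require the energy inequality.
\end{remark}

\begin{thm}[existence of weak solutions]\label{thm:ex}
Let $d\ge2$ and let $\G$ be of class $W^{2,p}$ with $p>d$. For all $\bu_0\in\bL^2\ts$ and $\bQ_0\in\bbH^1_S\cap\bbL^4$ there is a pair $(\bu,\bQ)$ on $[0,\infty)$ that is a weak solution on every $[0,T]$ and satisfies
\begin{equation}\label{eq:energy}
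E[\bu(t),\bQ(t)]+\int_0^t\Big(2\mu\|\bD_\G\bu\|^2+M\|\bH[\bQ]\|^2\Big)\le E[\bu_0,\bQ_0]\qquad\forall\,t\ge0 .
\end{equation}
\end{thm}

Our principal result concerns $d=2$. We write $X=(\bu,\bQ)$ and set
\[
\cH=\bL^2\ts\times\bbH^1_S,\quad\|X\|_\cH^2=\rho\|\bu\|^2+L\|\bQ\|_1^2,\qquad
\cV=\bH^1\ts\times\bbH^2_S,\quad\|X\|_\cV^2=\|\bu\|_1^2+\|\bQ\|_2^2 .
\]

\begin{thm}[global well-posedness]\label{thm:wp}
Let $d=2$, let $\G$ be of class $W^{2,p}$ with $p>2$, and let $X_0=(\bu_0,\bQ_0)\in\cH$. Let $X$ be a solution given by Theorem \ref{thm:ex}, and let $T>0$.
\begin{enumerate}
\item Every weak solution on $[0,T]$ with datum $X_0$ coincides with $X$.
\item $X\in C([0,\infty);\cH)$, and \eqref{eq:energy} is an equality for all $t\geq0$.
\item If $X_0^n\to X_0$ in $\cH$, then the corresponding solutions converge to $X$ in $C([0,T];\cH)\cap L^2(0,T;\cV)$. For each $\tau\in(0,T)$ the error in $C([\tau,T];\cH)$ is $O(\|X_0^n-X_0\|_\cH^\alpha)$, where $\alpha=1/(4q+2)$.
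\item $\partial_tX\in L^\infty_{\rm loc}((0,\infty);\cH)\cap L^2_{\rm loc}((0,\infty);\cV)$. If $\G$ is of class $C^{2,1}$, then also $X\in L^\infty_{\rm loc}((0,\infty);\bH^2\times\bbH^3)$, so $X$ is a strong solution for $t>0$.
\end{enumerate}
\end{thm}

The exponent $2$ in Theorem \ref{thm:wp} cannot be lowered within this class of solutions.

\begin{proposition}[nonexistence for $p<2$]\label{prop:sharp}
There are a closed $C^1$ surface $\G\subset\mathbb R^3$, of class $W^{2,p}$ for every $p<2$, and a continuous field $\bu_0\in\bL^2\ts$ such that no $\bu\in BC_w([0,T];\bL^2)\cap L^2(0,T;\bH^1_t)$, $T>0$, satisfies $\bu(0)=\bu_0$.
\end{proposition}

In \cite{BNS} the pressure is found in $L^2(0,T;L^{(d+\varepsilon)^*}_\#)$ for $\varepsilon>0$, where $r^*=r/(r-1)$. We obtain the endpoint $\varepsilon=0$.

\begin{thm}[recovery of the pressure field]\label{thm:pr}
Let $d\in\{2,3\}$ and let $\G$ be of class $W^{2,p}$ with $p>d$. For every weak solution on $[0,T]$ there is a unique $\pi\in L^2(0,T;L^{d^*}_\#)$ such that
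\[
\rho(\bu(t)-\bu_0,\bw)+\int_0^t\ell[\bu,\bQ](\bw)=\rho\int_0^t(\pi,\dG\bw)\qquad\forall\,\bw\in\bW^{1,p}_t,\ t\in[0,T].
\]
\end{thm}

\begin{remark}[scope]
We do not settle the endpoint $p=d=2$. For $d\ge3$ we claim neither that the condition $p>d$ is necessary nor that solutions are unique. In that case \eqref{eq:BE} contains the $d$-dimensional Navier--Stokes equations, obtained for $\bQ=\mathbf 0$.
\end{remark}

The proof of uniqueness runs as follows. Let $y=\|X_1-X_2\|_\cH^2$ for two solutions with the same datum. Since $H^1\not\subset L^\infty$, the natural estimate loses a logarithm: $y'\le C\beta(1+\log\beta)y$, where $\beta=1+\|X_2\|_\cV^2$ is a priori only integrable. We show that $\beta\log\beta$ is integrable away from $t=0$, with a bound that lets $y$ grow between times $s$ and $T$ by at most an arbitrarily small power of $1/s$. On the other hand, a negative-norm estimate with a large resolvent parameter gives $y(s)\le Cs^\sigma$ along a sequence $s\to0$, for a fixed $\sigma>0$. In that estimate the curvature terms are treated as sources, so $\bB$ is never differentiated. The two bounds together force $y=0$.

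Section \ref{sec:prelim} collects the tools we need on $W^{2,p}$ hypersurfaces. Theorems \ref{thm:ex} and \ref{thm:pr} are proved in Section \ref{sec:ex}, Theorem \ref{thm:wp} in Section \ref{sec:wp}, and Proposition \ref{prop:sharp} in Appendix \ref{sec:sharp}.

\section{Preliminaries on hypersurfaces of class $W^{2,p}$}\label{sec:prelim}

The results of this section are classical on smooth hypersurfaces; see \cite{BNSv} for versions on $C^{m,1}$ hypersurfaces. We check that they survive under \eqref{eq:pq}.

In a graph chart $\bchi(x)=(x,\varphi(x))$ the metric $g_{ij}$ belongs to $W^{1,p}$; we write $|g|$ for its determinant. Multiplication by a $W^{1,p}$ function is bounded on $W^{1,r}$ for $r\le p$. Hence, for $r\le p$, the space $W^{2,r}=\{\phi\in W^{1,r}:\nM\phi\in\bW^{1,r}\}$ is the usual one in charts, and so are the Sobolev and interpolation inequalities. Mollification in charts shows that $W^{2,p}$ is dense in these spaces, in $H^1\cap L^4$ and in $C(\G)$. For tangential $\bw=w^i\partial_i\bchi$ we have $\dG\bw=|g|^{-1/2}\partial_i(|g|^{1/2}w^i)$, so $(\dG\bw,\phi)=-(\bw,\nG\phi)$.

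\begin{lemma}[elliptic regularity]\label{lem:ell}
Let $2\le r\le p$ and let $U'\Subset U\subset\G$ be open. If $\phi\in H^1(U)$ and $\DM\phi=h\in L^r(U)$ weakly, then
$\|\phi\|_{W^{2,r}(U')}\le C(\|h\|_{L^r(U)}+\|\phi\|_{H^1(U)})$.
Moreover, $\DM:W^{2,r}_\#\to L^r_\#$ and $1-\DM:W^{2,r}\to L^r$ are isomorphisms.
\end{lemma}
\begin{proof}
In a chart the equation is $\partial_i(a^{ij}\partial_j\phi)=|g|^{1/2}h$ with $a^{ij}=|g|^{1/2}g^{ij}\in W^{1,p}$. Let $B$ be a ball with center $x_0$ and radius $\delta$. The inequalities of Morrey, H\"older and Sobolev give
\[
\big\|\partial_i\big((a^{ij}-a^{ij}(x_0))\partial_j\psi\big)\big\|_{L^r(B)}\le C\delta^{1-d/p}\|\nabla^2\psi\|_{L^r(B)}\qquad\forall\,\psi\in W^{2,r}(B)\cap W^{1,r}_0(B).
\]
The Dirichlet problem in $B$ with frozen coefficients is well-posed in $W^{2,r}$ \cite[Theorem 9.15]{GT}. For small $\delta$, a Neumann series gives the same for $\partial_i(a^{ij}\partial_j\,\cdot\,)$, and the solution agrees with the $H^1_0$ solution. Applying this to $\vartheta\phi$, with $\vartheta$ a cutoff, we see that $\phi\in W^{1,r}_{\rm loc}$ implies $\phi\in W^{2,r}_{\rm loc}$. Starting from the exponent $2$, finitely many Sobolev embeddings give the estimate. The same iteration applies to $1-\DM$, and the last assertion follows from the Lax--Milgram lemma.
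\end{proof}

\begin{lemma}[density]\label{lem:dense}
The space $\bW^{1,p}\ts$ is dense in $\bL^2\ts$ and in $\bH^1\ts$. The eigenfunctions of $\DM$ belong to $W^{2,p}$, and their span is dense in $W^{2,p}$.
\end{lemma}
\begin{proof}
The Leray projection $P_\sigma\bw=\bw-\nG\phi$, where $\DM\phi=\dG\bw$, is bounded on $\bL^2_t$. By Lemma \ref{lem:ell} it is also bounded on $\bH^1_t$ and on $\bW^{1,p}_t$. For the first claim, approximate a given field by fields in $\bW^{1,p}$ and apply $P_\sigma\bP$.

Let $\mathcal T=(1-\DM)^{-1}$. By Lemma \ref{lem:ell}, some power $\mathcal T^m$ is bounded from $L^2$ to $W^{2,p}$. The span $\mathcal E$ of the eigenfunctions is dense in $L^2$ and $\mathcal T^m\mathcal E=\mathcal E$. So $\mathcal E\subset W^{2,p}$, and its closure there contains $\mathcal T^m(L^p)$. This set is dense in $W^{2,p}$, because $\mathcal T:L^p\to W^{2,p}$ is an isomorphism and $W^{2,p}$ is dense in $L^p$.
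\end{proof}

\begin{lemma}[Ricci identity and Korn's inequality]\label{lem:korn}
Let $\bR=\tr(\bB)\bB-\bB^2\in\bbL^{p/2}$. For $\bv,\bw\in\bH^1_t$,
\begin{equation}\label{eq:ricci}
(\nG\bv,(\nG\bw)^T)=(\dG\bv,\dG\bw)-(\bR\bv,\bw),\qquad\|\bw\|_1\le C\big(\|\bw\|+\|\bD_\G\bw\|\big).
\end{equation}
\end{lemma}
\begin{proof}
By a partition of unity it suffices to prove the identity for fields supported in one chart. If the graph function $\varphi$ and the components $v^i,w^i$ are smooth, it is the Ricci identity combined with the Gauss equation. Each integrand is a sum of products of two factors of the form $\partial v^i$, $v^i\partial^2\varphi$, $\partial w^i$ or $w^i\partial^2\varphi$, with coefficients that are smooth functions of $\nabla\varphi$. Both sides are therefore continuous in $(\varphi,v^i,w^i)\in W^{2,p}\times H^1\times H^1$, and we conclude by mollification.

The identity yields
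\[
\|\nM\bw\|^2=\|\nG\bw\|^2+\|\bB\bw\|^2\le2\|\bD_\G\bw\|^2+C\|\bB\|_{0,p}^2\|\bw\|_{0,q}^2 .
\]
Korn's inequality follows because $\|\bw\|_{0,q}\le\varepsilon\|\bw\|_1+C_\varepsilon\|\bw\|$.
\end{proof}

We write $\nM\bQ\odot\nM\bA=\sum_{i,j}\nG Q_{ij}\otimes\nG A_{ij}$.

\begin{lemma}[stress form of the momentum equation]\label{lem:stress}
Let $d\le3$, $\bu\in\bH^1\ts$, $\bQ\in\bbH^2_S$ and $\bw\in\bW^{1,p}_t$. Then
\begin{multline}\label{eq:stress}
\ell[\bu,\bQ](\bw)=2\mu(\bD_\G\bu,\bD_\G\bw)-(\rho\,\bu\otimes\bu+L\nM\bQ\odot\nM\bQ,\nG\bw)\\
+\big(\tfrac L2|\nM\bQ|^2+F[\bQ],\dG\bw\big)-L(\DM\bQ,\bS[\bQ,\bw]).
\end{multline}
\end{lemma}
\begin{proof}
The convective term is rewritten using $(\bu,\nG(\bu\cdot\bw))=0$. For scalar $\phi\in H^2$ the covariant Hessian is symmetric, so
\[
(\DM\phi,\nG\phi\cdot\bw)=-(\nG\phi,\nG(\nG\phi\cdot\bw))=-(\nG\phi\otimes\nG\phi,\nG\bw)+\tfrac12(|\nG\phi|^2,\dG\bw).
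\]
Apply this to each $Q_{ij}$. Finally, $F'[\bQ]:(\nM\bQ)\bw=\bw\cdot\nG F[\bQ]$, and $F'[\bQ]:\bS[\bQ,\bw]=0$ because $F'[\bQ]$ commutes with $\bQ$.
\end{proof}

For the rest of this section let $d=2$. Let $\bJ$ be the matrix of $\bw\mapsto\bnu\times\bw$, so that $|\nM\bJ|\le C|\bB|$. Put $\curl\bw=\bJ:\nG\bw$. In an oriented chart, $\curl\bw=|g|^{-1/2}(\partial_1w_2-\partial_2w_1)$ with $w_i=\bw\cdot\partial_i\bchi$. Consequently, for $\bw\in\bH^1_t$ and $\phi\in H^1$,
\begin{equation}\label{eq:curl}
\bW_\G\bw=\tfrac12(\curl\bw)\bJ,\qquad(\curl\bw,\phi)=-(\bw,\bJ\nG\phi).
\end{equation}
Also, $\bJ\nG\phi\in\bL^2\ts$, and for $\phi\in H^2$ we have $\curl\nG\phi=0$ and $\curl\bJ\nG\phi=\DM\phi$. From \eqref{eq:ricci} we get
\begin{equation}\label{eq:visc}
2(\bD_\G\bv,\bD_\G\bw)=(\curl\bv,\curl\bw)-2(\bR\bv,\bw)\qquad\forall\,\bv,\bw\in\bH^1\ts .
\end{equation}

\begin{lemma}[div--curl estimates]\label{lem:curl}
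Let $d=2$.
\begin{enumerate}
\item If $\bw\in\bH^1\ts$ and $2\le r\le p$, then $\|\bw\|_{1,r}\le C(\|\bw\|+\|\curl\bw\|_{0,r})$.
\item If $\zeta\in L^2$ and $\mathbf z\in\bL^2\ts$ satisfy $(\zeta,\curl\bw)=(\mathbf z,\bw)$ for all $\bw\in\bH^1\ts$, then $\zeta\in H^1$ and $\mathbf z=-\bJ\nG\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), solve $\DM\psi=\curl\bw$. The field $\bw-\bJ\nG\psi$ has zero curl and zero divergence, so it is locally the gradient of a harmonic function. Apply Lemma \ref{lem:ell} to that function and to $\psi$.

For (2), both sides vanish when $\bw=\nG\phi$ with $\phi\in H^2$. So the identity holds for all $\bw\in\bH^1_t$. By \eqref{eq:curl}, it then says that $-\bJ\nG\zeta=\mathbf z$ in the sense of distributions.
\end{proof}

We shall use the Gagliardo--Nirenberg inequality and the Brezis--Gallou\"et inequality \cite{BG} in the forms
\begin{align}
\|\phi\|_{0,r}&\le C\|\phi\|^{2/r}\|\phi\|_1^{1-2/r},&&2\le r<\infty,\label{eq:GN}\\
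\|\phi\|_{0,\infty}^2&\le C\big((1+\log\Lambda)\|\phi\|_1^2+\Lambda^{-1}\|\phi\|_2^2\big),&&\Lambda\ge1.\label{eq:BG}
\end{align}
Both are transferred from $\mathbb R^2$ by a partition of unity. In $\mathbb R^2$, \eqref{eq:BG} follows by splitting $\int|\hat\phi(\xi)|\,d\xi$ at $|\xi|^2=\Lambda$.

\section{Existence of weak solutions}\label{sec:ex}

We use the Faedo--Galerkin scheme of \cite{BNS}, which goes back to \cite{ADL,GR15}, with two changes. We dispense with the Stokes eigenfunctions and their $H^2$ regularity. We also bound $\DM\bQ$ through the semiconvexity of $F$ rather than the embedding $H^1\subset L^6$.

\subsection{Faedo--Galerkin method}
Let $\cU_1\subset\cU_2\subset\cdots$ be finite-dimensional subspaces of $\bW^{1,p}\ts$ with dense union. Let $\cQ_n$ consist of the symmetric traceless fields whose entries lie in the span of the first $n$ eigenfunctions of $\DM$, and let $\Pi_n$ be the $L^2$ projection onto $\cQ_n$. Note that $\DM\cQ_n\subset\cQ_n$. By Lemma \ref{lem:dense} we can choose $\bu_{0,n}\in\cU_n$ and $\bQ_{0,n}\in\cQ_n$ such that $\bu_{0,n}\to\bu_0$ in $\bL^2$ and $\bQ_{0,n}\to\bQ_0$ in $\bbH^1\cap\bbL^4$. Their energies converge to $E[\bu_0,\bQ_0]$.

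With these initial values and $\bH_n:=\Pi_n\bH[\bQ_n]$, we seek $(\bu_n,\bQ_n)$ with values in $\cU_n\times\cQ_n$ such that
\begin{equation}\label{eq:gal}
\begin{aligned}
\rho(\partial_t\bu_n+(\nG\bu_n)\bu_n,\bw)+2\mu(\bD_\G\bu_n,\bD_\G\bw)+(\bH_n,\bG[\bQ_n,\bw])&=0&&\forall\,\bw\in\cU_n,\\
(\partial_t\bQ_n+\bG[\bQ_n,\bu_n]-M\bH_n,\bPsi)&=0&&\forall\,\bPsi\in\cQ_n .
\end{aligned}
\end{equation}
This is a system of ODEs with polynomial right-hand side, so it has a local solution.

\subsection{Energy law and a-priori estimates}
\begin{proposition}[uniform bounds]\label{prop:gal}
The solutions of \eqref{eq:gal} are global and satisfy
\begin{equation}\label{eq:galE}
\frac d{dt}E[\bu_n,\bQ_n]=-2\mu\|\bD_\G\bu_n\|^2-M\|\bH_n\|^2 .
\end{equation}
For each $T>0$ there is a constant $C$, independent of $n$, such that
\[
\sup_{[0,T]}\big(\|\bu_n\|+\|\bQ_n\|_1+\|\bQ_n\|_{0,4}\big)+\int_0^T\big(\|\bu_n\|_1^2+\|\bH_n\|^2+\|\bQ_n\|_2^2\big)\le C .
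\]
\end{proposition}
\begin{proof}
Take $\bw=\bu_n$ and $\bPsi=-\bH_n$ and add the equations. The two terms containing $\bG$ cancel, the convective term vanishes, and $(\partial_t\bQ_n,\bH_n)=(\partial_t\bQ_n,\bH[\bQ_n])$. This gives \eqref{eq:galE}. Since $F[\bA]\ge\frac c8|\bA|^4-C$, global existence and all bounds but the last follow from \eqref{eq:galE} and Korn's inequality.

The Hessian of $F$ satisfies $F''[\bA]\ge c|\bA|^2-C|\bA|-|a|\ge-C$. As $\DM\bQ_n\in\cQ_n$, we find
\[
(\bH_n,\DM\bQ_n)=L\|\DM\bQ_n\|^2+(\nM F'[\bQ_n],\nM\bQ_n)\ge L\|\DM\bQ_n\|^2-C\|\nM\bQ_n\|^2 .
\]
Thus $\DM\bQ_n$ is bounded in $L^2(0,T;\bbL^2)$, and Lemma \ref{lem:ell} gives the last bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}: existence of weak solutions}

\subsubsection{Step 1: compactness}
Fix $N$, $\bw\in\cU_N$ and $\bPsi\in\cQ_N$. By \eqref{eq:gal}, \eqref{eq:Gpt} and Proposition \ref{prop:gal}, the functions $(\bu_n,\bw)$ and $(\bQ_n,\bPsi)$, $n\ge N$, are bounded in $H^1(0,T)$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence and a weakly continuous pair $(\bu,\bQ)$ such that
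\[
\bu_n(t)\rightharpoonup\bu(t)\ \text{ in }\bL^2,\qquad\bQ_n(t)\rightharpoonup\bQ(t)\ \text{ in }\bbH^1\cap\bbL^4,\qquad\forall\,t\ge0 .
\]
We may also assume that, for every $T$, we have $\bu_n\rightharpoonup\bu$ in $L^2(0,T;\bH^1)$, $\bQ_n\rightharpoonup\bQ$ in $L^2(0,T;\bbH^2)$, and $\bH_n\rightharpoonup\overline\bH$ in $L^2(0,T;\bbL^2)$.

By Rellich's theorem, for every $\varepsilon>0$ there is $N$ such that $\|\bv\|\le\varepsilon\|\bv\|_1+\|P_N\bv\|$ on $\bH^1\ts$, where $P_N$ is the $L^2$ projection onto $\cU_N$. Hence $\bu_n\to\bu$ in $L^2(0,T;\bL^2)$. Rellich's theorem and the $\bbL^4$ bound also give $\bQ_n(t)\to\bQ(t)$ in $\bbL^3$ for all $t$. By dominated convergence and the inequality $\|\bA\|_1^2\le C\|\bA\|\|\bA\|_2$, we obtain
\[
\bQ_n\to\bQ\ \text{ in }L^2(0,T;\bbH^1),\qquad F'[\bQ_n]\to F'[\bQ]\ \text{ in }L^1(0,T;\bbL^1).
\]

\subsubsection{Step 2: passage to the limit}
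Let $\bPsi\in\cQ_N$ and $n\ge N$. Then $(\bH_n,\bPsi)=(L\DM\bQ_n-F'[\bQ_n],\bPsi)$. Since $\bigcup_N\cQ_N$ is dense among continuous symmetric traceless fields, it follows that $\overline\bH=\bH[\bQ]$. In particular, $\bH[\bQ]\in L^2(0,T;\bbL^2)$.

For $\bw\in\cU_N$, \eqref{eq:Gpt} shows that $\bG[\bQ_n,\bw]\to\bG[\bQ,\bw]$ in $L^2(0,T;\bbL^2)$. The test functions $\bw$ and $\bPsi$ are bounded. So each nonlinear term in \eqref{eq:gal}, integrated in time, is a pairing in $L^2((0,T)\times\G)$ of a weakly convergent and a strongly convergent factor. We may therefore pass to the limit. By density and \eqref{eq:Gpt} we obtain \eqref{eq:wu} and \eqref{eq:wQ}.

\subsubsection{Step 3: energy inequality}
Integrate \eqref{eq:galE} over $[0,t]$. The quadratic and cubic parts of $\int_\G F[\bQ_n(t)]$ converge, because $\bQ_n(t)\to\bQ(t)$ in $\bbL^3$. All other terms at time $t$, and the dissipation, are weakly lower semicontinuous. This proves \eqref{eq:energy}.\qed

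\subsection{Proof of Theorem \ref{thm:pr}: recovery of the pressure field}
As in \cite{BNS}, we solve a very weak Poisson problem. Every $\bw\in\bW^{1,p}_t$ can be written as $P_\sigma\bw+\nG\phi$ with $\phi\in W^{2,p}_\#$, and $\bu(t)-\bu_0$ is orthogonal to gradients. So the assertion is equivalent to
\begin{equation}\label{eq:poisson}
\rho(\pi(t),\DM\phi)=\ell[\bu(t),\bQ(t)](\nG\phi)\qquad\forall\,\phi\in W^{2,p}_\#,\ \text{a.e. }t .
\end{equation}
We estimate the right-hand side by means of \eqref{eq:stress}. The following facts hold for $d\in\{2,3\}$.
\begin{itemize}
\item $\|\psi\|_{0,2d^*}^2\le C\|\psi\|\|\psi\|_1$. We apply this to $\bu$ and to $\nM\bQ$.
\item $\|F[\bQ]\|_{0,d^*}\le C(1+\|\bQ\|_1^4)$.
\item $\bS_\G[\bQ,\nG\phi]=\mathbf 0$, by the symmetry of the covariant Hessian.
\item $\|\bS_*[\bQ,\nG\phi]\|\le C\|\bB\|_{0,p}\|\bQ\|_1\|\phi\|_{2,d}$. Indeed, $H^1\subset L^r$ for some $r>q$, and $W^{1,d}$ embeds in every $L^s$ with $s<\infty$.
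\end{itemize}
Hence $|\ell[\bu,\bQ](\nG\phi)|\le C(1+\|\bu\|_1+\|\bQ\|_2)\|\phi\|_{2,d}$, where $C$ depends on $\sup_t(\|\bu\|+\|\bQ\|_1)$. By Lemma \ref{lem:ell} with $r=d$ and duality, \eqref{eq:poisson} has a unique solution $\pi(t)\in L^{d^*}_\#$, and $\|\pi(t)\|_{0,d^*}\le C(1+\|\bu(t)\|_1+\|\bQ(t)\|_2)$. The map $t\mapsto\pi(t)$ is weakly measurable, hence measurable.\qed

\section{Well-posedness in two dimensions}\label{sec:wp}

Throughout this section $d=2$. To a weak solution $X$ on $[0,T]$ we associate
\[
\beta(t):=1+\|X(t)\|_\cV^2\in[1,\infty].
\]
This function is integrable. It is also lower semicontinuous, because $X$ is weakly continuous in $\cH$. Let $R$ be a bound for $\sup_t\|X\|_\cH+\int\beta\,dt$ that is valid for all solutions under consideration. The constants $C$, $c_0$, $c_1$ depend only on $\G$, $p$, the material constants, $R$, and any Lebesgue exponent involved. By \eqref{eq:GN}, for $2\le r<\infty$,
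\begin{equation}\label{eq:basic}
\|\bu\|_{0,r}+\|\nM\bQ\|_{0,r}\le C\beta^{\frac12-\frac1r},\qquad
\|\bQ\|_{0,r}+\|F'[\bQ]\|\le C,\qquad\|\bH[\bQ]\|\le C\beta^{\frac12}.
\end{equation}

\subsection{Energy law and a-priori estimates for positive times}

The first lemma is the maximum principle for corotational flows (cf.\ \cite{GR14}), combined with \eqref{eq:BG}.

\begin{lemma}[maximum principle]\label{lem:max}
If $\beta(s)<\infty$, then $\|\bQ(t)\|_{0,\infty}\le C(1+\log\beta(s))^{1/2}$ for all $t\in[s,T]$.
\end{lemma}
\begin{proof}
Choose $\kappa_0>0$ such that $F'[\bA]:\bA\ge0$ for $|\bA|\ge\kappa_0$, and put $\kappa=\max\{\kappa_0,\|\bQ(s)\|_{0,\infty}\}$. By \eqref{eq:BG} with $\Lambda=\beta(s)$ we have $\kappa\le C(1+\log\beta(s))^{1/2}$.

Let $\Phi(\bA)=\phi(|\bA|)$, where $\phi$ is smooth and convex, vanishes on $[0,\kappa]$, is positive on $(\kappa,\infty)$ and is eventually affine. Then $\Phi$ is convex with bounded first and second derivatives, and $\Phi'(\bA)$ is a nonnegative multiple of $\bA$. By \eqref{eq:wQ}, $\partial_t\bQ\in L^1(0,T;\bbL^1)$, so the chain rule applies. Since $\bQ:\bS[\bQ,\bu]=0$ pointwise and $(\bu,\nG\Phi(\bQ))=0$, we get
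\[
\frac d{dt}\int_\G\Phi(\bQ)=-ML(\nM\Phi'(\bQ),\nM\bQ)-M(\Phi'(\bQ),F'[\bQ])\le0 .
\]
Thus $\Phi(\bQ(t))=0$ for $t\ge s$, which means that $|\bQ(t)|\le\kappa$.
\end{proof}

\begin{lemma}[energy law for positive times]\label{lem:pos}
For a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:dt}
\|\partial_t\bu\|_{(\bH^1\ts)'}+\|\partial_t\bQ\|\le C(1+\|\bQ\|_{0,\infty})\beta^{1/2},
\end{equation}
and $\rho\langle\partial_t\bu,\bw\rangle+\ell[\bu,\bQ](\bw)=0$ for all $\bw\in\bH^1\ts$, with $\ell$ given by either \eqref{eq:ell} or \eqref{eq:stress}. Moreover, $X\in C((0,T];\cH)$ and
\begin{equation}\label{eq:Eeq}
E[X(s)]-E[X(t)]=\int_s^t\big(2\mu\|\bD_\G\bu\|^2+M\|\bH[\bQ]\|^2\big),\qquad0<s\le t\le T .
\end{equation}
\end{lemma}
\begin{proof}
If $\beta(t)<\infty$, then both expressions for $\ell$ are continuous on $\bH^1\ts$, so they agree there by Lemma \ref{lem:dense}. By \eqref{eq:stress}, \eqref{eq:Gpt} and \eqref{eq:basic} with $r=4$, the norm of $\ell$ on this space is bounded by the right-hand side of \eqref{eq:dt}. The same is true of $\|\bG[\bQ,\bu]-M\bH[\bQ]\|$. This proves the first two assertions.

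Since $\beta$ is finite a.e., Lemma \ref{lem:max} shows that $\bQ$ is bounded on $[s,T]\times\G$ for each $s>0$. So the time derivatives in \eqref{eq:dt} are square integrable on $(s,T)$. We apply the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam} to the triples $\bH^1\ts\subset\bL^2\ts\subset(\bH^1\ts)'$ and $\bbH^2_S\subset\bbH^1_S\subset\bbL^2_S$. It gives $X\in C([s,T];\cH)$ and
\[
\frac d{dt}E[X]=\rho\langle\partial_t\bu,\bu\rangle-(\partial_t\bQ,\bH[\bQ]).
\]
Inserting the equations yields \eqref{eq:Eeq}.
\end{proof}

The next estimate is the first of the two main ingredients of the proof. It is a one-dimensional endpoint form of Gehring's level-set argument \cite{Geh}; see \cite{ABES} for related self-improvement results for linear parabolic systems. What matters here is the explicit dependence on $\beta(s)$.

\begin{proposition}[$L\log L$ bound for the dissipation]\label{prop:log}
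If $0<s<t\le T$ and $\beta(s)$, $\beta(t)$ are finite, then
\[
\int_s^t\beta(1+\log\beta)\le C\big(1+\log\beta(s)+\log\beta(t)\big)\int_s^t\beta .
\]
\end{proposition}
\begin{proof}
Let $K=1+\sup_{[s,t]}\|\bQ\|_{0,\infty}$. By Lemma \ref{lem:max}, $K\le C(1+\log\beta(s))$. Consider $s\le s'<t'\le t$ with $\beta(s')$ and $\beta(t')$ finite. Korn's inequality, Lemma \ref{lem:ell} and \eqref{eq:Eeq} give
\[
\int_{s'}^{t'}\beta\le C(t'-s')+C\big(E[X(s')]-E[X(t')]\big).
\]
The difference of the energies equals
\[
\tfrac\rho2\big(\bu(s')-\bu(t'),\bu(s')+\bu(t')\big)-\tfrac L2\big(\bQ(s')-\bQ(t'),\DM\bQ(s')+\DM\bQ(t')\big)+\int_\G\big(F[\bQ(s')]-F[\bQ(t')]\big).
\]
By \eqref{eq:basic}, the last integral is at most $C\|\bQ(s')-\bQ(t')\|$. We bound the increments of $\bu$ and $\bQ$ by \eqref{eq:dt} and use $\beta\ge1$. The result is
\begin{equation}\label{eq:rev}
\int_{s'}^{t'}\beta\le CK\big(\beta(s')^{1/2}+\beta(t')^{1/2}\big)\int_{s'}^{t'}\beta^{1/2}.
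\end{equation}

Now let $\lambda\ge\lambda_0:=\max\{\beta(s),\beta(t)\}$. By lower semicontinuity, $O_\lambda=\{\tau\in[s,t]:\beta(\tau)>\lambda\}$ is an open subset of $(s,t)$. It is a countable union of disjoint intervals, at whose endpoints $\beta\le\lambda$. Summing \eqref{eq:rev} over these intervals gives
\[
\int_{O_\lambda}\beta\le CK\lambda^{1/2}\int_{O_\lambda}\beta^{1/2}.
\]
Integrate over $(\lambda_0,\infty)$ with respect to $d\lambda/\lambda$. By Tonelli's theorem,
\[
\int_s^t\beta\log_+(\beta/\lambda_0)\le2CK\int_s^t\beta .
\]
The claim follows, since $\log\beta\le\log\lambda_0+\log_+(\beta/\lambda_0)$.
\end{proof}

\subsection{Estimates for the difference of two solutions}
Let $X_i=(\bu_i,\bQ_i)$, $i=1,2$, be weak solutions on $[0,T]$, with associated functions $\beta_i$ and $\bH_i=\bH[\bQ_i]$. In this subsection we write
\begin{gather*}
\bu=\bu_1-\bu_2,\qquad\bQ=\bQ_1-\bQ_2,\qquad\bF=F'[\bQ_1]-F'[\bQ_2],\\
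y=\|X_1-X_2\|_\cH^2,\qquad Y=\|X_1-X_2\|_\cV^2 .
\end{gather*}
We have $|\bF|\le C(1+|\bQ_1|^2+|\bQ_2|^2)|\bQ|$, so $\|\bF\|_{0,4}\le Cy^{1/2}$. Subtracting the kinematic equations gives
\begin{equation}\label{eq:dQ}
\partial_t\bQ+\bG[\bQ_1,\bu]+\bG[\bQ,\bu_2]=M(L\DM\bQ-\bF).
\end{equation}
Lemma \ref{lem:pos} justifies the computations below on every interval $[s,T]$ with $s>0$.

\begin{proposition}[estimate in the energy norm]\label{prop:high}
The function $y$ is locally absolutely continuous on $(0,T]$, and
\[
y'+c_0Y\le C\beta_2(1+\log\beta_2)\,y\qquad\text{a.e.\ in }(0,T).
\]
\end{proposition}
\begin{proof}
The difference of the momentum equations, in the form \eqref{eq:ell}, reads
\[
\rho\langle\partial_t\bu,\bw\rangle+\rho((\nG\bu)\bu_1+(\nG\bu_2)\bu,\bw)+2\mu(\bD_\G\bu,\bD_\G\bw)
+(L\DM\bQ-\bF,\bG[\bQ_1,\bw])+(\bH_2,\bG[\bQ,\bw])=0 .
\]
Take $\bw=\bu$, test \eqref{eq:dQ} with $L(\bQ-\DM\bQ)$, and add. The two terms $\pm L(\DM\bQ,\bG[\bQ_1,\bu])$ cancel, leaving
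\begin{multline*}
\tfrac12y'+2\mu\|\bD_\G\bu\|^2+ML^2\big(\|\nM\bQ\|^2+\|\DM\bQ\|^2\big)
=-\rho((\nG\bu_2)\bu,\bu)+(\bF-L\bQ,\bG[\bQ_1,\bu])\\
-(\bH_2,\bG[\bQ,\bu])-L(\bG[\bQ,\bu_2]+M\bF,\bQ-\DM\bQ).
\end{multline*}
From \eqref{eq:Gpt}, \eqref{eq:GN} and \eqref{eq:basic} we obtain
\begin{align*}
\|\bu\|_{0,4}^2&\le C(yY)^{1/2},&\|\bG[\bQ,\bu]\|&\le C(yY)^{1/2}+C\|\bQ\|_{0,\infty}Y^{1/2},\\
\|\bG[\bQ_1,\bu]\|_{0,4/3}&\le CY^{1/2},&\|\bG[\bQ,\bu_2]\|&\le C(\beta_2yY)^{1/4}+C\|\bQ\|_{0,\infty}\beta_2^{1/2}.
\end{align*}
Korn's inequality, Lemma \ref{lem:ell} and Young's inequality now give
\[
y'+2c_0Y\le C\beta_2\big(y+\|\bQ\|_{0,\infty}^2\big).
\]
We conclude by applying \eqref{eq:BG} to $\bQ$, with $\Lambda$ a large constant multiple of $\beta_2$.
\end{proof}

The second main ingredient is a gain of a power of $t$ near the initial time. We test with a resolvent of $\bu$, as in \cite{LTX,LWX}, but we let the resolvent parameter depend on the length of the time interval.

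\begin{proposition}[estimate near the initial time]\label{prop:low}
Let $\sigma=1/(2q)$. For $0<t\le\min\{1,T\}$,
\[
\int_0^ty\le C\big(y(0)+t^{1+\sigma}\big).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the test function.} Fix $\lambda\ge1$; no constant below depends on $\lambda$. By Lemma \ref{lem:curl}(1) and the Lax--Milgram lemma, at each time there is a unique $\bv\in\bH^1\ts$ such that
\begin{equation}\label{eq:res}
\lambda(\bv,\bw)+(\curl\bv,\curl\bw)=(\bu,\bw)\qquad\forall\,\bw\in\bH^1\ts .
\end{equation}
Put $\zeta=\curl\bv$ and
\[
\eta:=\rho(\bu,\bv)+L\|\bQ\|^2=\rho\lambda\|\bv\|^2+\rho\|\zeta\|^2+L\|\bQ\|^2 .
\]
Since $\lambda\|\bv\|\le\|\bu\|$, we have $\eta\le Cy$. The map $\bu\mapsto\bv$ is symmetric and bounded from $(\bH^1\ts)'$ to $\bH^1\ts$, so $\frac d{dt}(\bu,\bv)=2\langle\partial_t\bu,\bv\rangle$. The function $\eta$ is continuous at time $0$, by the weak continuity of $X_i$ and Rellich's theorem.

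By Lemma \ref{lem:curl}(2), $\bu=\lambda\bv-\bJ\nG\zeta$. In particular, $\|\zeta\|_1\le Cy^{1/2}$. Together with \eqref{eq:curl}, the same identity gives
\begin{equation}\label{eq:curlu}
(\curl\bu,\phi)=\lambda(\zeta,\phi)+(\nG\zeta,\nG\phi)\qquad\forall\,\phi\in H^1 .
\end{equation}
From \eqref{eq:GN} and Lemma \ref{lem:curl}(1) we obtain, for $2\le r<\infty$,
\begin{equation}\label{eq:interp}
\|\zeta\|_{0,r}+\|\bQ\|_{0,r}\le C\eta^{\frac1r}y^{\frac12-\frac1r},\qquad
\|\bv\|_{1,p}\le C\eta^{\frac1p}y^{\frac12-\frac1p},\qquad
\|\bv\|_{0,2q}\le C\lambda^{-\frac1{2q}}\eta^{\frac12}.
\end{equation}
The last bound uses $\|\bv\|\le C(\eta/\lambda)^{1/2}$ and $\|\bv\|_1\le C\eta^{1/2}$.

\emph{Step 2: the identity for $\eta$.} Test the difference of the momentum equations, now in the form \eqref{eq:stress}, with $\bv$. By \eqref{eq:visc} and by \eqref{eq:res} with $\bw=\bu$,
\[
2(\bD_\G\bu,\bD_\G\bv)=\|\bu\|^2-\lambda(\bu,\bv)-2(\bR\bu,\bv).
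\]
Test \eqref{eq:dQ} with $L\bQ$, and note that $(\bG[\bQ,\bu_2],\bQ)=0$. Adding the results gives
\[
\tfrac12\eta'+\mu\|\bu\|^2+ML^2\|\nM\bQ\|^2=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\big(\rho(\bu\otimes\bu_1+\bu_2\otimes\bu)+L(\nM\bQ\odot\nM\bQ_1+\nM\bQ_2\odot\nM\bQ),\nG\bv\big)-L((\nM\bQ_1)\bu,\bQ),\\
I_2&=\mu\lambda(\bu,\bv)-ML(\bF,\bQ)+L(\DM\bQ_2,\bS_\G[\bQ,\bv])+L(\bS_*[\bQ_1,\bu],\bQ),\\
I_3&=L(\DM\bQ,\bS_\G[\bQ_1,\bv])+L(\bS_\G[\bQ_1,\bu],\bQ),\\
I_4&=2\mu(\bR\bu,\bv)+L(\DM\bQ_1,\bS_*[\bQ_1,\bv])-L(\DM\bQ_2,\bS_*[\bQ_2,\bv]).
\end{align*}

\emph{Step 3: bounds for the four terms.} Let $\bar\beta=\beta_1+\beta_2$. We use \eqref{eq:basic} and \eqref{eq:interp} throughout. H\"older's inequality with exponents $(2,q,p)$ and the relation $\frac12-\frac1q=\frac1p$ give
\[
|I_1|\le C(\bar\beta\eta)^{\frac1p}y^{1-\frac1p}.
\]
In $I_2$ we use the exponents $(2,4,4)$ for the third term. For the fourth we use $\|\bB\|_{0,p}\|\bQ_1\|_{0,2q}\|\bu\|\|\bQ\|_{0,2q}$. Thus
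\[
|I_2|\le C\lambda\eta+C(\bar\beta\eta y)^{\frac12}+C\eta^{\frac1{2q}}y^{1-\frac1{2q}}.
\]

For $I_3$ put $\bN=[\bJ,\bQ_1]$, so that $\bS_\G[\bQ_1,\bw]=\frac12(\curl\bw)\bN$. For a.e.\ time we have $\bN\in\bbW^{1,p}$, and $|\nM\bN|\le C(|\nM\bQ_1|+|\bB||\bQ_1|)$. Integration by parts and \eqref{eq:curlu} with $\phi=\bN:\bQ$ yield
\begin{align*}
\tfrac2LI_3&=-(\nM\bQ,\nM(\zeta\bN))+\lambda(\zeta,\bN:\bQ)+(\nG\zeta,\nG(\bN:\bQ))\\
&=\lambda(\zeta,\bN:\bQ)-(\nM\bQ,\zeta\nM\bN)+(\nG\zeta,\bQ:\nM\bN).
\end{align*}
The terms containing both $\nM\bQ$ and $\nG\zeta$ have cancelled. We treat the two parts of $\nM\bN$ as in $I_1$ and in the last term of $I_2$, respectively. Since $\|\bN\|_{0,\infty}\le C\bar\beta^{1/2}$, we find
\[
|I_3|\le C\lambda\bar\beta^{\frac12}\eta+C(\bar\beta\eta)^{\frac1p}y^{1-\frac1p}+C\eta^{\frac1{2q}}y^{1-\frac1{2q}}.
\]

In $I_4$ we do not exploit the difference of the two solutions at all. We use only the smallness of $\bv$:
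\[
|I_4|\le C\|\bB\|_{0,p}^2\|\bu\|_{0,q}\|\bv\|_{0,q}+C\sum_{i=1}^2\|\bQ_i\|_2\|\bB\|_{0,p}\|\bQ_i\|_{0,2q}\|\bv\|_{0,2q}
\le C\lambda^{-\frac1{2q}}(\bar\beta\eta)^{\frac12}.
\]

\emph{Step 4: conclusion.} By Young's inequality,
\[
\eta'+c_1y\le C(\bar\beta+\lambda^2)\eta+\lambda^{-1/q}\qquad\text{a.e.\ in }(0,T).
\]
Given $t$, choose $\lambda=t^{-1/2}$. Then $\int_0^t(\bar\beta+\lambda^2)\le2R+1$. Apply Gr\"onwall's lemma on $[s,t]$ and let $s\to0$. This gives $\int_0^ty\le C(\eta(0)+t\lambda^{-1/q})$, which implies the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}: global well-posedness}

\subsubsection{Step 1: stability and uniqueness}
Let $X_2=X$, which is defined on $[0,\infty)$, and let $X_1$ be any weak solution on $[0,T]$, with any datum. Take $R$ valid for $X_1$ on $[0,T]$ and for $X_2$ on $[0,T+1]$. Let $C_1$ and $C_2$ be the constants $C$ in Propositions \ref{prop:log} and \ref{prop:high}. Choose $T_0\in(0,\min\{1,T\})$ and $T_1\in(T,T+1)$ such that $\beta_2(T_0)$ and $\beta_2(T_1)$ are finite and
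\[
C_1C_2\int_0^{T_0}\beta_2\le\frac\sigma2 .
\]
Below, $C_*$ may also depend on $\beta_2(T_0)$ and $\beta_2(T_1)$.

Let $0<t<T_0$. By Proposition \ref{prop:low} and Chebyshev's inequality, there is $s\in(0,t)$ such that
\[
y(s)\le C\big(t^{-1}y(0)+t^\sigma\big),\qquad\beta_2(s)\le3R/t .
\]
Proposition \ref{prop:log}, applied on $[s,T_0]$ and on $[T_0,T_1]$, gives
\[
C_2\int_s^T\beta_2(1+\log\beta_2)\le\frac\sigma2\log\frac1t+C_* .
\]
Proposition \ref{prop:high} and Gr\"onwall's lemma on $[s,T]$ therefore yield
\begin{equation}\label{eq:stab}
\sup_{[t,T]}y+\int_t^TY\le C_*\big(t^{-1-\sigma/2}y(0)+t^{\sigma/2}\big),\qquad0<t<T_0 .
\end{equation}
If $y(0)=0$, we let $t\to0$ and obtain $y=0$ on $[0,T]$. This proves (1).

\subsubsection{Step 2: energy equality}
In two dimensions, $\|\bQ\|^2$ and $\int_\G F[\bQ]$ are sequentially weakly continuous on $\bbH^1$. Hence $E[Z]-\frac12\|Z\|_\cH^2$ is sequentially weakly continuous on $\cH$, and
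\begin{equation}\label{eq:RR}
Z_n\rightharpoonup Z\text{ in }\cH\ \text{ and }\ \limsup_nE[Z_n]\le E[Z]\qquad\Longrightarrow\qquad Z_n\to Z\text{ in }\cH .
\end{equation}
By \eqref{eq:energy} and weak continuity, it follows that $X(s)\to X_0$ in $\cH$ as $s\to0$. Letting $s\to0$ in \eqref{eq:Eeq} proves (2).

\subsubsection{Step 3: continuous dependence}
Let $X^n=(\bu^n,\bQ^n)$ be the solution with datum $X_0^n$. By \eqref{eq:energy}, Korn's inequality and Lemma \ref{lem:ell}, a single $R$ serves for all $n$. Apply \eqref{eq:stab} to $X_1=X^n$ with $t=y(0)^{1/(1+\sigma)}$, which is admissible for large $n$. This gives convergence in $C([\tau,T];\cH)\cap L^2(\tau,T;\cV)$ for every $\tau>0$, with the rate $\alpha=\sigma/(2+2\sigma)=1/(4q+2)$.

It remains to consider small times. By \eqref{eq:wu}, \eqref{eq:wQ} and \eqref{eq:Gpt},
\[
|(\bu^n(t)-\bu^n(0),\bw)|\le C\sqrt t\,\|\bw\|_{1,p}\quad\forall\,\bw\in\bW^{1,p}\ts,\qquad\|\bQ^n(t)-\bQ^n(0)\|_{0,1}\le C\sqrt t .
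\]
So $t_n\to0$ implies $X^n(t_n)\rightharpoonup X_0$ in $\cH$. The convergence is strong by \eqref{eq:energy} and \eqref{eq:RR}. Hence $X^n\to X$ in $C([0,T];\cH)$. Finally, by (2),
\[
\limsup_n\int_0^\tau\|X^n\|_\cV^2\le C\big(\tau+E[X_0]-E[X(\tau)]\big),
\]
and the right-hand side tends to $0$ with $\tau$. This gives convergence in $L^2(0,T;\cV)$ and proves (3).

\subsubsection{Step 4: regularity}
Fix $0<s<T$. We apply Proposition \ref{prop:high} to $X_1=X(\cdot+h)$ and $X_2=X$, with $0<h<1$. The coefficient $m=C\beta(1+\log\beta)$ is integrable on $(s,T)$ by Proposition \ref{prop:log}. Put
\[
z=\|\bu(\cdot+h)-\bu\|_{(\bH^1\ts)'}+\|\bQ(\cdot+h)-\bQ\| .
\]
Then $y\le CzY^{1/2}$. By \eqref{eq:dt} and Lemma \ref{lem:max}, $\int_s^Tz^2\le C_sh^2$ with $C_s$ independent of $h$. Young's inequality gives
\[
\big((t-s)^2y\big)'+\tfrac{c_0}2(t-s)^2Y\le m\,(t-s)^2y+Cz^2 .
\]
By Gr\"onwall's lemma, the difference quotients of $X$ are bounded in $L^\infty(s',T;\cH)\cap L^2(s',T;\cV)$ for each $s'>s$. This proves the first part of (4). In particular, $X\in C((0,\infty);\cV)$.

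Now let $\G$ be of class $C^{2,1}$; we may take $p=4$. The coefficients of $\DM$ are $C^{1,1}$, so for $\psi$ of zero mean we have $\|\psi\|_{2,4/3}\le C\|\DM\psi\|_{0,4/3}$ and $\|\psi\|_3\le C\|\DM\psi\|_1$ \cite[Theorems 9.11 and 8.10]{GT}. The proof of Lemma \ref{lem:curl}(1) then also gives $\|\bw\|_2\le C(\|\bw\|+\|\curl\bw\|_1)$ for $\bw\in\bH^1\ts$.

We argue at a.e.\ fixed time in a compact subinterval of $(0,\infty)$; all bounds are uniform there. Set $\omega=\curl\bu$, $\bN=[\bJ,\bQ]$ and $\Xi=\mu\omega-\frac12\bN:\bH$. By \eqref{eq:visc} and \eqref{eq:forces}, the two equations take the form
\begin{gather*}
M\bH+\tfrac12\omega\bN=\bZ:=\partial_t\bQ+(\nM\bQ)\bu-\bS_*[\bQ,\bu],\\
(\Xi,\curl\bw)=(\mathbf f,\bw)\quad\forall\,\bw\in\bH^1\ts,\qquad
\mathbf f:=-\rho\partial_t\bu-\rho(\nG\bu)\bu+2\mu\bR\bu-\bH:\nM\bQ-2\bB\bSig\bnu .
\end{gather*}
Eliminating $\bH$ gives
\begin{equation}\label{eq:alg}
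\Big(\mu+\frac{|\bN|^2}{4M}\Big)\omega=\Xi+\frac{\bN:\bZ}{2M},\qquad M\bH=\bZ-\tfrac12\omega\bN .
\end{equation}
We already know that $\bN\in\bbL^\infty$, $\bZ\in\bbL^4$ and $\mathbf f\in\bL^{4/3}$. Taking $\bw=\bJ\nG\psi$ with $\psi\in H^2_\#$, we get
\[
|(\Xi,\DM\psi)|\le\|\mathbf f\|_{0,4/3}\|\nG\psi\|_{0,4}\le C\|\DM\psi\|_{0,4/3},
\]
so $\Xi\in L^4$. By \eqref{eq:alg}, $\omega$ and $\bH$ are in $L^4$. Hence $\bu\in\bW^{1,4}$ and $\bQ\in\bbW^{2,4}$.

It follows that $\bN\in\bbW^{1,\infty}$, $\bZ\in\bbH^1$ and $\mathbf f\in\bL^2$. Lemma \ref{lem:curl}(2) with $\mathbf z=P_\sigma\mathbf f$ gives $\Xi\in H^1$. By \eqref{eq:alg} again, $\omega$ and $\bH$ are in $H^1$. Therefore $\bu\in\bH^2$ and $\bQ\in\bbH^3$, which completes the proof of (4).\qed

\appendix
\section{A surface without weak solutions}\label{sec:sharp}

We prove Proposition \ref{prop:sharp}. Let $\{r_k\}$ be dense in $(-1,1)$, and let $\varphi\in C^1([-2,2])$ have an absolutely continuous derivative with
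\[
\varphi''(s)=\varepsilon\sum_{k\ge1}2^{-k}|s-r_k|^{-1/2},\qquad\varphi(0)=\varphi'(0)=0 .
\]
Then $\varphi''\in L^p$ for all $p<2$, but $\varphi''$ is not square integrable on any subinterval of $(-1,1)$. Take a smooth closed surface containing the flat square $(-2,2)^2\times\{0\}$. Replace this square by the graph of $\vartheta(x_1,x_2)\varphi(x_1)$, where $\vartheta\in C_c^\infty((-2,2)^2)$ equals $1$ on $U=(-1,1)^2$. For small $\varepsilon>0$ the result is an embedded $C^1$ surface $\G$, of class $W^{2,p}$ for all $p<2$.

Let $\bw\in\bH^1_t$. In the chart $\bchi(x)=(x_1,x_2,\varphi(x_1))$ its Cartesian components $w_1,w_2,w_3$ belong to $H^1(U)$, and $w_3=\varphi'(x_1)w_1$. Differentiating along almost every line in the $x_1$ direction gives
\[
\varphi''(x_1)w_1=\partial_1w_3-\varphi'(x_1)\partial_1w_1\in L^2(U).
\]
The function $x_1\mapsto\|w_1(x_1,\cdot)\|_{L^2(-1,1)}$ is continuous, so it must vanish identically. Thus $w_1=0$ on $U$ for every $\bw\in\bH^1_t$. If $\bu\in BC_w([0,T];\bL^2)\cap L^2(0,T;\bH^1_t)$, then by weak continuity the first component of $\bu(0)$ also vanishes on $U$.

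Now take $0\ne\psi\in C_c^\infty(U)$ and let $\bu_0=|g|^{-1/2}(\partial_2\psi\,\partial_1\bchi-\partial_1\psi\,\partial_2\bchi)$, extended by zero. This field is continuous, tangential and orthogonal to all gradients. Its first component is $|g|^{-1/2}\partial_2\psi$, which is not identically zero.\qed

\begin{thebibliography}{99}
\bibitem{ADL} H.~Abels, G.~Dolzmann and Y.~Liu, Well-posedness of a fully coupled Navier--Stokes/Q-tensor system with inhomogeneous boundary data, \emph{SIAM J. Math. Anal.} 46 (2014), 3050--3077.
\bibitem{ABES} P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, On regularity of weak solutions to linear parabolic systems with measurable coefficients, arXiv:1706.08432.
\bibitem{BNSv} G.~A.~Benavides, R.~H.~Nochetto and M.~Shakipov, $L^p$-based Sobolev theory on closed manifolds of minimal regularity: Vector-valued problems, arXiv:2508.11109.
\bibitem{BNS} G.~A.~Benavides, R.~H.~Nochetto and M.~Shakipov, Existence of weak solutions of the surface Beris--Edwards model, arXiv:2607.01638.
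\bibitem{BNY} L.~Bouck, R.~H.~Nochetto and V.~Yushutin, A hydrodynamical model of nematic liquid crystal films with a general state of orientational order, \emph{J. Nonlinear Sci.} 34 (2024).
\bibitem{BG} H.~Brezis and T.~Gallou\"et, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.
\bibitem{CRWX} C.~Cavaterra, E.~Rocca, H.~Wu and X.~Xu, Global strong solutions of the full Navier--Stokes and Q-tensor system for nematic liquid crystal flows in two dimensions, \emph{SIAM J. Math. Anal.} 48 (2016), 1368--1399.
\bibitem{DA} F.~De Anna, A global 2D well-posedness result on the order tensor liquid crystal theory, \emph{J. Differential Equations} 262 (2017), 3932--3979.
\bibitem{DAZ} F.~De Anna and A.~Zarnescu, Uniqueness of weak solutions of the full coupled Navier--Stokes and Q-tensor system in 2D, arXiv:1509.00597.
\bibitem{Geh} F.~W.~Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, \emph{Acta Math.} 130 (1973), 265--277.
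\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{GR14} F.~Guill\'en-Gonz\'alez and M.~\'A.~Rodr\'iguez-Bellido, Weak time regularity and uniqueness for a Q-tensor model, \emph{SIAM J. Math. Anal.} 46 (2014), 3540--3567.
\bibitem{GR15} F.~Guill\'en-Gonz\'alez and M.~\'A.~Rodr\'iguez-Bellido, Weak solutions for an initial-boundary Q-tensor problem related to liquid crystals, \emph{Nonlinear Anal.} 112 (2015), 84--104.
\bibitem{HLLX} J.~Huang, J.~Lin, Q.~Liu and X.~Xu, Global well-posedness and eigenvalue preservation for the initial-boundary value problem of the co-rotational Beris--Edwards system with sixth-order potential in dimension two, arXiv:2612.10798.
\bibitem{LTX} J.~Li, E.~S.~Titi and Z.~Xin, On the uniqueness of weak solutions to the Ericksen--Leslie liquid crystal model in $\mathbb R^2$, arXiv:1410.1119.
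\bibitem{LWX} Y.~Liu, H.~Wu and X.~Xu, Global well-posedness of the two dimensional Beris--Edwards system with general Landau--de Gennes free energy, arXiv:1810.09961.
\bibitem{NV} M.~Nestler and A.~Voigt, Active nematodynamics on curved surfaces: the influence of geometric forces on motion patterns of topological defects, \emph{Commun. Comput. Phys.} 31 (2022).
\bibitem{NiV} I.~Nitschke and A.~Voigt, Beris--Edwards models on evolving surfaces: a Lagrange--d'Alembert approach, \emph{Adv. Differential Equations} 30 (2025).
\bibitem{PZ} M.~Paicu and A.~Zarnescu, Energy dissipation and regularity for a coupled Navier--Stokes and Q-tensor system, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 45--67.
\bibitem{Temam} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.
\end{thebibliography}
\end{document}
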